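\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\LC}{LC}

\title{Lebesgue classes and sampling of real constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cluckers and Miller determined how the set of $p\in(0,\infty]$ with
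$f(x,\cdot)\in L^p(|\mu(x,y)|^q\,dy)$ varies with $x$ when $f$ and $\mu$ are
constructible, that is, polynomials in globally subanalytic functions and their
logarithms. We give a short proof of their theorem that needs no
rectilinearization. An integral in one variable is compared with a weighted sum
of values of the integrand at finitely many subanalytic points, which do not
depend on $p$ or $q$. The theorem then follows by induction on the number of
variables.
\end{abstract}

\maketitle

\section*{Introduction}

Whether a monomial on the unit cube lies in $L^p$, for finite $p$, is decided by
finitely many strict linear inequalities in $p$. For a sum of monomials whose
coefficients depend on a parameter, one must also ask which coefficients vanish.
A theorem of Cluckers and Miller \cite[Theorem 1.2]{CM13} says that conditions
of these two kinds suffice for every family of constructible functions. The
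purpose of this paper is to give a simpler proof of that theorem.

Constructible functions are built from globally subanalytic functions and their
logarithms by addition and multiplication. They appeared as integrals of
subanalytic functions in the work of Lion and Rolin \cite{LR98} and of Comte,
Lion and Rolin \cite{CLR}. Cluckers and Miller proved that the class is stable
under integration \cite{CM11}, described its loci of integrability in one
variable \cite{CM12}, and then treated all $p$ and any number of variables in
\cite{CM13}. Their proof of this last result is the only one we know of. It
works with all the variables at once. A rectilinearization theorem with
parameters is established first. A parameterized Dickson lemma then singles out
finitely many critical terms of a multivariate power series, and an asymptotic
analysis shows that these terms cannot cancel.

We remove one variable at a time instead. The obstacle is that the integral of
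$\Phi=|f|^p|\mu|^q$ in one variable is no longer a function of the same kind.
But only its size matters, and we show that when the integral is finite,
\[
\int_{\RR}\Phi(x,y)\,dy
\quad\text{is comparable to}\quad
\sum_j\omega_j(x)\,\Phi(x,\xi_j(x))
\]
up to a logarithmic factor, for finitely many subanalytic functions $\xi_j$ and
$\omega_j$ independent of $p$ and $q$. Each term of the sum is again a product
of powers of constructible functions, so induction applies. The logarithmic
factor does no harm, because by induction integrability is an open condition on
the exponents. The comparison itself comes from the fact that a constructible
function is reduced to zero by alternately dividing by subanalytic functions and
differentiating. The preparation theorem gives the size of the divisors, and
the estimates are then one-variable calculus. That theorem and basic
o-minimality are all that we quote, and no power series or Noetherianity
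argument appears below. The companion preparation theorem for constructible
functions \cite[Theorem 1.3]{CM13} is neither used nor reproved.

Several of the ideas have earlier sources. Dividing and differentiating is a
classical way to count zeros, and our chains are factorizations of a
differential operator in the sense of P\'olya \cite{Polya}. The estimates in
Lemma \ref{lem:est} are relatives of the Remez inequality and of Hadamard's
three circles theorem. Replacing the value of a one-variable integral by a
simpler expression of the same size is the method of Phong and Sturm \cite{PS}.
The test for vanishing at finitely many subanalytic points is taken from
\cite[Section 4]{CM13}, and Lemma \ref{lem:asymp} is a variant of the
one-variable analysis in \cite{CM12}. Finally, Buggenhout, Stout and Vandebrouck
\cite{BSV} approximate suprema of constructible functions by values at
subanalytic points, and the estimate in Proposition \ref{prop:sample}(2) is a
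case of their theorem. Their proof uses the rectilinearization of \cite{CM13};
the one given here is independent of it.

\section{The Main Results}\label{s:main}

This section states the theorem of Cluckers and Miller and the two results from
which we deduce it.

\begin{notation}
The variables $x$ and $y$ range over $\RR^m$ and $\RR^n$, and
$D_x=\{y:(x,y)\in D\}$ for $D\subset\RR^{m+n}$. The words ``almost all'' and
``essentially'' refer to Lebesgue measure, which on $\RR^0$ is the unit mass. We
write $a\lesssim b$ if $a\le Cb$ for a constant $C>0$, and $a\asymp b$ if
$a\lesssim b\lesssim a$.
\end{notation}

Throughout, \df{subanalytic} means globally subanalytic, that is, definable in
$\RR_{\mathrm{an}}$. The \df{constructible} functions on a subanalytic set $D$
form the algebra $\C(D)$ generated by the subanalytic functions on $D$ and the
logarithms of the positive ones. They remain constructible when composed with a
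subanalytic map or extended by zero. A \df{zero locus} is a set
$\{x:g(x)=0\}$ with $g\in\C(\RR^m)$. Subanalytic sets are zero loci. Taking
products and sums of squares shows that finite unions and finite intersections
of zero loci are zero loci.

For $f,\mu\in\C(D)$ and $q>0$, put
\[
\LC(f,|\mu|^q,x)=\{p\in(0,\infty]: f(x,\cdot)\in L^p(D_x,|\mu(x,y)|^q\,dy)\}.
\]
As in \cite{CM13}, we regard $(0,\infty]$ as the usual half-line together with
an isolated point $\infty$. A subinterval is a convex subset, possibly empty,
and its endpoints are its infimum and supremum in $[0,\infty]$.

\begin{theorem}[Cluckers--Miller]\label{thm:LC}
Let $D\subset\RR^{m+n}$ be subanalytic, with projection $E\subset\RR^m$, and let
$f,\mu\in\C(D)$ and $q>0$. As $x$ runs through $E$, only finitely many sets
$\LC(f,|\mu|^q,x)$ occur. Each such set $I$ is an open subinterval of
$(0,\infty]$ whose finite endpoints lie in $\QQ+\QQ q$, and there is
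$g_I\in\C(E)$ such that for all $x\in E$,
\[
I\subset\LC(f,|\mu|^q,x)\iff g_I(x)=0.
\]
When $f$ and $\mu$ are subanalytic, there is a subanalytic choice of $g_I$.
\end{theorem}

We treat finite $p$ and $p=\infty$ separately. Call a subset of
$\RR^m\times(0,\infty)^l$ \df{admissible} if it is a finite intersection of sets
of the form
\[
\{(x,p): x\in Z\ \text{ or }\ \Lambda(p)>0\},
\]
where $Z$ is a zero locus and $\Lambda$ is an affine function with rational
coefficients. Note that the fiber of an admissible set over any $x$ is open.

\begin{theorem}[Integrability of Products]\label{thm:int}
For any $f_1,\ldots,f_l\in\C(\RR^{m+n})$, the set
\[
\Big\{(x,p)\in\RR^m\times(0,\infty)^l:
\int_{\RR^n}\prod_{i=1}^l|f_i(x,y)|^{p_i}\,dy<\infty\Big\}
\]
is admissible. If the $f_i$ are subanalytic, the zero loci describing it can be
chosen subanalytic.
\end{theorem}

\begin{theorem}[Essential Boundedness]\label{thm:bdd}
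For any $f,\mu\in\C(\RR^{m+n})$, the set of $x$ such that $f(x,\cdot)$ is
essentially bounded on $\{y:\mu(x,y)\ne0\}$ is a zero locus. It is subanalytic
if $f$ and $\mu$ are.
\end{theorem}

Section \ref{s:chains} attaches a chain of differential equations to a
constructible function, and Section \ref{s:est} estimates functions that have
such a chain. Section \ref{s:sample} turns these estimates into a sampling
result in one variable. Section \ref{s:proofs} deduces the three theorems.

\section{Subanalytic Preparation and Chains}\label{s:chains}

Here and in Section \ref{s:sample}, $y$ is a single variable. We freely use the
monotonicity and $C^1$ cell decomposition theorems, and the fact that whatever
is first-order definable from subanalytic data is subanalytic \cite{vdD}. We
also need the following weak form of the preparation theorem of Parusi\'nski
\cite{Par} and Lion and Rolin \cite{LR97}; see also \cite{Mil}.

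\begin{theorem}[Subanalytic Preparation]\label{thm:prep}
Given finitely many subanalytic functions $v_i$ on a subanalytic set
$S\subset\RR^{m+1}$, there is a finite partition of $S$ into subanalytic cells
such that each cell is either a graph over a subset of $\RR^m$, or has open
intervals as fibers and on it
\[
v_i(x,y)=a_i(x)\,|y-\theta(x)|^{r_i}\,u_i(x,y)\quad\text{for all $i$.}
\]
Here $\theta$, $a_i$ and $u_i$ are subanalytic, $y\neq\theta(x)$ on the cell,
$r_i\in\QQ$, and $u_i$ takes its values in a compact subset of $(0,\infty)$.
\end{theorem}

It is convenient to use a logarithmic coordinate on these cells.

\begin{definitions}
A \df{band} over a subanalytic set $X\subset\RR^m$ is a set
\[
A=\{(x,\theta(x)+\beta(x)e^{\kappa t}): x\in X,\ 0<t<T(x)\},
\]
where $\theta$ and $\beta$ are subanalytic, $\beta$ has no zeros,
$\kappa=\pm1$, and one of the following holds on all of $X$: $0<T\le2$ (the band
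is \df{short}), $2<T<\infty$ (it is \df{long}), or $T=\infty$ (it is
\df{infinite}). In the first two cases we require $e^T$ to be subanalytic. For a
function $f$ on $A$, write
\[
f[x,t]=f(x,\theta(x)+\beta(x)e^{\kappa t}).
\]
A positive subanalytic function $v$ is \df{prepared} on $A$ if
$v[x,t]=a(x)e^{rt}u[x,t]$, where $a$ and $u$ are subanalytic, $r\in\QQ$, and $u$
takes its values in a compact subset of $(0,\infty)$. Note that $\log u$ is then
subanalytic.
\end{definitions}

In Theorem \ref{thm:prep} we may take the pieces that are not graphs to be
bands. Indeed, after cutting along $|y-\theta|=1$ and partitioning the base, such
a piece is given by $c_1(x)<\pm(y-\theta(x))<c_2(x)$, with $c_2\le1$ or
$c_1\ge1$. Take $(\beta,\kappa)=(\pm c_2,-1)$ in the first case and
$(\pm c_1,1)$ in the second, and partition the base according to the size of
$T=\log(c_2/c_1)\in(0,\infty]$. Each positive $v_i$ is prepared on these bands.

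\begin{definition}
Let $k\ge1$, $K\ge1$ and $r_0,\ldots,r_{k-1}\in\RR$. A \df{chain} of length $k$
and \df{type} $(K;r_0,\ldots,r_{k-1})$ for a function $\varphi$ on an open
interval consists of $C^1$ functions
$\varphi_0=\varphi,\varphi_1,\ldots,\varphi_k=0$ and positive $C^1$ functions
$w_0,\ldots,w_{k-1}$ such that, for all $j<k$ and all $s,t$ in the interval,
\[
\varphi_{j+1}=w_j\Big(\frac{\varphi_j}{w_j}\Big)'
\qquad\text{and}\qquad
K^{-1}e^{r_j(t-s)}\le\frac{w_j(t)}{w_j(s)}\le Ke^{r_j(t-s)}.
\]
\end{definition}

\begin{proposition}\label{prop:chain}
Let $\F\subset\C(\RR^{m+1})$ be finite. Apart from a set with finite fibers over
$\RR^m$, the space $\RR^{m+1}$ is a finite disjoint union of bands $A$ such that
for each $f\in\F$:
\begin{enumerate}
\item on $A$, the function $f$ is a polynomial, with subanalytic coefficients,
in the logarithms of prepared functions;
\item each $f[x,\cdot]$ has a chain on $(0,T(x))$, of a type independent of $x$.
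\end{enumerate}
\end{proposition}

We call such a band \df{adapted} to $\F$.

\begin{proof}
Write $f\in\F$ as a polynomial with subanalytic coefficients in finitely many
functions $\log g_i$, where the $g_i$ are positive and subanalytic. Order the
monomials by total degree, breaking ties lexicographically. Let $h$ be the
coefficient of the largest monomial in this expression, and put $v_0=|h|$ where
$h\ne0$ and $v_0=1$ elsewhere. Outside a subanalytic set with finite fibers, the
$g_i$ and all coefficients are $C^1$ in $y$, and
$h/v_0=\operatorname{sign}h$ is locally constant in $y$. Since
$\partial_y\log g_i$ is subanalytic there, $\partial_y(f/v_0)$ is a polynomial
of the same kind that involves only smaller monomials. By repeating this step we
obtain positive subanalytic functions $v_0,\ldots,v_{k-1}$ such that, outside a
subanalytic set with finite fibers,
\[
F_0=f,\qquad F_{j+1}=\partial_y(F_j/v_j),\qquad F_k=0,
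\]
with all $F_j$ and $v_j$ of class $C^1$ in $y$.

Do this for every $f\in\F$, discard the exceptional sets, and apply Theorem
\ref{thm:prep} to all the $g_i$ and $v_j$. On each resulting band (1) holds. For
(2), put $\dot y=\kappa\beta(x)e^{\kappa t}$ and take, as functions of $t$,
\[
\varphi_j=\dot y^{\,j}\,v_0\cdots v_{j-1}F_j,
\qquad
w_j=|\dot y|^{j}\,v_0\cdots v_j.
\]
Then $\varphi_j/w_j=(\operatorname{sign}\dot y)^jF_j/v_j$, so
$w_j(\varphi_j/w_j)'=\varphi_{j+1}$. Each $w_j$ is a product of prepared
functions, which gives the bounds on $w_j(t)/w_j(s)$ uniformly in $x$.
\end{proof}

\section{Estimates for Functions with Chains}\label{s:est}

This section concerns a single function $\varphi$ with a chain on $(0,T)$, and
uses only calculus. Call an open subinterval \df{regular} if every $\varphi_j$
has constant sign on it, the sign $0$ being allowed.

\begin{remarks}\label{rmk:chain}
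(1) A chain keeps its type when translated or restricted to a subinterval.
Multiplying all $\varphi_j$ and $w_j$ by $e^{\lambda t}$ gives a chain for
$e^{\lambda t}\varphi$, with each $r_j$ replaced by $r_j+\lambda$.

(2) Each $\varphi_j$ vanishes identically or has fewer than $k$ zeros. Indeed,
if $\varphi_{j+1}\equiv0$ then $\varphi_j/w_j$ is constant, and otherwise
$\varphi_j$ has at most one more zero than $\varphi_{j+1}$ by Rolle's theorem.
So among disjoint open subintervals, fewer than $k^2$ fail to be regular.
\end{remarks}

When $T>2$, write $M_0=\sup_{(0,1)}|\varphi|$, and if $T$ is also finite, write
$M_1=\sup_{(T-1,T)}|\varphi|$.

\begin{lemma}\label{lem:est}
Suppose that $T<\infty$, and let $J_0$ be the closed middle third of a regular
interval $J$ of length $T/N$. The following hold on $(0,T)$, with constants
depending only on $N$ and the type of the chain.
\begin{enumerate}
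\item If $T\le2$, then $T^j|\varphi_j(t)|\lesssim\min_{J_0}|\varphi|$ for all $j$.
\item If $T>2$, then $|\varphi(t)|\lesssim T^kM_0^{1-t/T}M_1^{t/T}$.
\item If $T>2$, then $|\varphi(t)|\lesssim\min_{J_0}|\varphi|+M_0+M_1$.
\end{enumerate}
\end{lemma}

By Remark \ref{rmk:chain}(2), such an interval $J$ always exists for $N=k^2$.

\begin{proof}
Everything comes from the identity
\begin{equation}\label{eq:var}
\varphi_j(t)=\frac{w_j(t)}{w_j(\sigma)}\,\varphi_j(\sigma)
+\int_\sigma^t\frac{w_j(t)}{w_j(s)}\,\varphi_{j+1}(s)\,ds,
\end{equation}
with various choices of $\sigma\in(0,T)$.

We begin with a lower bound. Put $\Delta=T/(4kN)$, let $J_j\subset J$ be the
closed $j\Delta$-neighborhood of $J_0$ for $j\le k$, and let
$B_j=\min_{J_j}|\varphi_j|$. Suppose that $j<k$ and $t\in J_j$. Since $J$ is
regular, for one of the choices $\sigma=t\pm\Delta$ the two terms on the right
of \eqref{eq:var} are both nonnegative or both nonpositive. Hence
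$|\varphi_j(t)|\ge K^{-1}B_{j+1}\int_0^\Delta e^{-|r_j|s}\,ds$, and so
\begin{equation}\label{eq:lower}
TB_{j+1}\lesssim B_j\quad\text{if $T\le2$ or $r_j=0$,}
\qquad\quad
B_{j+1}\lesssim B_j\quad\text{if $T>2$.}
\end{equation}

\emph{Proof of} (1). Here $w_j(t)/w_j(s)\asymp1$. Choosing $\sigma\in J_j$ with
$|\varphi_j(\sigma)|=B_j$ in \eqref{eq:var} gives
$\sup|\varphi_j|\lesssim B_j+T\sup|\varphi_{j+1}|$. By \eqref{eq:lower} and
descending induction, $\sup|\varphi_j|\lesssim B_j$. Also $T^jB_j\lesssim B_0$
by \eqref{eq:lower}, which proves (1).

From now on $T>2$. Applying (1) to the two end intervals gives, for all $j$,
\begin{equation}\label{eq:ends}
|\varphi_j|\lesssim M_0<\infty\ \text{ on }(0,1),
\qquad
|\varphi_j|\lesssim M_1<\infty\ \text{ on }(T-1,T).
\end{equation}

\emph{Proof of} (2). If $M_0M_1=0$, then $\varphi\equiv0$ by Remark
\ref{rmk:chain}(2). Otherwise write
$\psi(t)=M_0^{1-t/T}M_1^{t/T}=M_0e^{\lambda t}$ and
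$C_j=\sup(|\varphi_j|/\psi)$. In \eqref{eq:var}, let $\sigma\to0$ if
$r_j\le\lambda$, and let $\sigma\to T$ if $r_j>\lambda$. In both cases
$e^{r_j(t-s)}\psi(s)\le\psi(t)$ for all $s$ between $\sigma$ and $t$, so
\eqref{eq:ends} gives $C_j\lesssim1+TC_{j+1}$. As $C_k=0$, we get
$C_0\lesssim T^k$.

\emph{Proof of} (3). Put $M=M_0+M_1$ and $d(t)=\min(t,T-t)$. We show by
descending induction on $j$ that
\begin{equation}\label{eq:layer}
|\varphi_j(t)|\lesssim B_j+Me^{-\delta d(t)}
\end{equation}
for some $\delta>0$ depending only on $j$, $N$ and the type. The case $j=k$ is
trivial, and the case $j=0$ implies (3). Assume \eqref{eq:layer} for $j+1$.

If $r_j<0$, decrease $\delta$ so that $\delta\le|r_j|/2$, and let $\sigma\to0$
in \eqref{eq:var}. By \eqref{eq:ends} and the inequality $d(s)\ge d(t)-|t-s|$,
\begin{align*}
|\varphi_j(t)|
&\lesssim Me^{-|r_j|t}
+\int_0^te^{-|r_j|(t-s)}\big(B_{j+1}+Me^{-\delta d(s)}\big)\,ds\\
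&\lesssim B_{j+1}+Me^{-\delta d(t)},
\end{align*}
and $B_{j+1}\lesssim B_j$. The case $r_j>0$ is symmetric, with $\sigma\to T$.

If $r_j=0$, choose $\sigma\in J_j$ with $|\varphi_j(\sigma)|=B_j$. Then
$d(\sigma)\ge T/(12N)\ge d(t)/(6N)$. Since $d$ is concave, $d(s)\ge d(t)/(6N)$
for all $s$ between $\sigma$ and $t$. Therefore, by \eqref{eq:var} and
\eqref{eq:lower},
\[
|\varphi_j(t)|\lesssim B_j+TB_{j+1}
+M\int_{d(s)\ge d(t)/(6N)}e^{-\delta d(s)}\,ds
\lesssim B_j+Me^{-\delta d(t)/(6N)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:inf}
If $T=\infty$ and $\varphi$ has a finite limit $L$ at $\infty$, then
$\sup|\varphi|\lesssim M_0+|L|<\infty$, with a constant depending only on the
type of the chain.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:est}(3) on $(0,T')$ with $N=k^2$, and let $T'\to\infty$.
Both $M_1$ and $\min_{J_0}|\varphi|$ tend to $|L|$, the latter because
$\min J_0\ge T'/(3N)$.
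\end{proof}

\section{Sampling of Constructible Functions}\label{s:sample}

The proposition below is what allows us to remove one variable.

\begin{proposition}\label{prop:sample}
Let $A$ be a band adapted to $\F=\{f_1,\ldots,f_l\}\subset\C(\RR^{m+1})$, let
$f\in\F$, and put $\Phi_p=\prod_i|f_i|^{p_i}$ for $p\in(0,\infty)^l$.
\begin{enumerate}
\item There is $\nu\in\C(\RR^m)$ such that $f(x,\cdot)$ vanishes identically on
$A_x$ if $\nu(x)=0$, and has finitely many zeros on $A_x\neq\emptyset$ if
$\nu(x)\ne0$.

\item The set of $x$ for which $f(x,\cdot)$ is bounded on $A_x$ is a zero locus,
and there is $g\in\C(\RR^m)$ such that $\sup_{A_x}f(x,\cdot)^2\asymp g(x)$ on
this set, where $\sup\emptyset=0$.

\item The set of $(x,p)$ for which $\int_{A_x}\Phi_p\,dy<\infty$ is admissible.
There are finitely many subanalytic functions $\xi_j$, $\omega_j\ge0$ and
$h\ge1$ on $\RR^m$, independent of $p$, such that
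$Q_p(x)=\sum_j\omega_j(x)\Phi_p(x,\xi_j(x))$ satisfies
\[
Q_p(x)\lesssim\int_{A_x}\Phi_p(x,y)\,dy\lesssim h(x)^\epsilon\,Q_p(x)
\]
for every $\epsilon>0$, whenever the integral is finite.
\end{enumerate}
The constants may depend on $p$ and $\epsilon$, but not on $x$. If the $f_i$ are
subanalytic, then so are $\nu$, $g$ and all the zero loci involved.
\end{proposition}

For infinite bands we first need to know what happens as $t\to\infty$.

\begin{lemma}\label{lem:asymp}
Let $A$ be an infinite band over $X$ that is adapted to $\{f\}$.
\begin{enumerate}
\item There is a finite set $R\subset\QQ$ such that for each $x\in X$, either
$f[x,\cdot]\equiv0$, or $f[x,t]\sim Ct^se^{\rho t}$ as $t\to\infty$ for some
$C\ne0$, integer $s\ge0$ and $\rho\in R$.
\item For each $r\in\QQ$, the set of $x\in X$ for which $e^{-rt}f[x,t]$ has a
finite limit as $t\to\infty$ is a zero locus, and on it the limit agrees with a
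constructible function. The set and the limit are subanalytic if $f$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithm of a prepared function is the sum of $\log a(x)$, a multiple of
$t$, and a subanalytic function. So we may write
\begin{equation}\label{eq:linear}
f[x,t]=\sum_{s=0}^St^s\,\langle c(x),H_s(x,e^t)\rangle,
\end{equation}
where $c:X\to\RR^d$ has constructible components and the maps
$H_s:X\times(1,\infty)\to\RR^d$ are subanalytic. Apply Theorem \ref{thm:prep} to
the functions $\langle b,H_s(x,z)\rangle$ of $z$, with parameters
$(x,b)\in X\times\RR^d$. Together with the monotonicity theorem, this gives a
finite $R\subset\QQ$ such that, as $z\to\infty$, each of them is eventually zero
or asymptotic to $Cz^\rho$ with $C\ne0$ and $\rho\in R$. The terms of
\eqref{eq:linear} that are not eventually zero thus have distinct orders of
growth, and one of them dominates. If there are none, $f[x,\cdot]\equiv0$ by
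Remark \ref{rmk:chain}(2). This proves (1).

It also shows that $e^{-rt}f[x,t]$ has a finite limit if and only if $c(x)$ lies
in the linear space
\[
V_x=\big\{b\in\RR^d:\lim_{z\to\infty}z^{-r}\langle b,H_s(x,z)\rangle
\text{ is finite for $s=0$ and zero for $s\geq1$}\big\},
\]
and that the terms with $s\ge1$ then contribute nothing to the limit. Let $P(x)$
be the orthogonal projection onto $V_x^\perp$, and let $\gamma(x)\in V_x$
represent the linear form
$b\mapsto\lim_{z\to\infty}z^{-r}\langle b,H_0(x,z)\rangle$ on $V_x$. Both $P$
and $\gamma$ are first-order definable, hence subanalytic. The set in (2) is
given by $P(x)c(x)=0$, and the limit is $\langle\gamma(x),c(x)\rangle$. If $f$
is subanalytic, the set and the limit are themselves first-order definable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sample}]
We work over the base $X$ of $A$. Outside $X$ we put $h=1$, set the other
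functions equal to $0$, and add $\RR^m\setminus X$ to every zero locus.

Let $k_i$ be the length of the chain of $f_i$, and put $N=\sum_ik_i^2$. The
\df{nodes} of a bounded open interval in $(0,T)$ are the midpoints of its $N$
equal parts. By Remark \ref{rmk:chain}(2), for each $x$ one of these parts is
regular for all the $f_i[x,\cdot]$ at once. The \df{windows} of $A$ are $(0,T)$
if $A$ is short, $(0,1)$ and $(T-1,T)$ if $A$ is long, and $(0,1)$ if $A$ is
infinite. A node $\tau$ of a window, or of $(0,T)$ when $T<\infty$, is a
constant or lies in a fixed position $\lambda T+\lambda'$ with
$\lambda,\lambda'\in\QQ$. So the corresponding point
$\theta+\beta e^{\kappa\tau}$ of $A_x$ is a subanalytic function of $x$. Hence
$f[x,\tau]$ is constructible, and is subanalytic if $f$ is.

\emph{Proof of} (1). Take $\nu(x)=\sum_\tau f[x,\tau]^2$, summed over the $N$
nodes of one window, and use Remark \ref{rmk:chain}(2).

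\emph{Proof of} (2). By Lemma \ref{lem:est}(1), the supremum of $|f[x,\cdot]|$
over a window is comparable to its largest value at a node of that window. If
$T<\infty$, it follows from this and Lemma \ref{lem:est}(3) that $f[x,\cdot]$ is
always bounded, and that we may take $g(x)=\sum_\tau f[x,\tau]^2$, summed over
the nodes of the windows and of $(0,T)$. If $T=\infty$, then by Lemma
\ref{lem:asymp}(1) and Corollary \ref{cor:inf}, $f[x,\cdot]$ is bounded exactly
when it has a finite limit $L(x)$. By Lemma \ref{lem:asymp}(2) this happens on a
zero locus, and $L$ extends to a constructible function. By Corollary
\ref{cor:inf} we may take $g(x)=L(x)^2+\sum_\tau f[x,\tau]^2$, summed over the
nodes of $(0,1)$.

\emph{Proof of} (3). The integral equals $\int_0^T\Psi(t)\,dt$, where
$\Psi(t)=\Phi_p[x,t]\,|\beta(x)|e^{\kappa t}$. For a window $W$, put
\[
\omega_W=\int_W|\beta(x)|e^{\kappa t}\,dt,
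\qquad
S_W=\prod_i\sup_W|f_i[x,\cdot]|^{p_i}.
\]
The weight $\omega_W$ is the length of the corresponding interval in $A_x$, so
it is subanalytic in $x$. We have $\Phi_p\le S_W$ on $W$. By Lemma
\ref{lem:est}(1), we also have $\Phi_p\gtrsim S_W$ on the middle third of a part
of $W$ that is regular for all the $f_i$. Since $e^{\kappa t}$ varies on $W$ by
a factor of at most $e^2$,
\begin{equation}\label{eq:window}
\int_W\Psi\,dt\ \asymp\ \omega_WS_W\ \asymp\
\omega_W\sum_{\tau\text{ a node of }W}\Phi_p[x,\tau].
\end{equation}
Let $Q_p$ be the sum of the last expression over all windows. The lower bound in
(3) follows, and so does all of (3) for a short band, with $h=1$.

Suppose that $A$ is long, with windows $W_0=(0,1)$ and $W_1=(T-1,T)$. Then
$\omega_{W_0}\asymp|\beta|$ and $\omega_{W_1}\asymp|\beta|e^{\kappa T}$. With
$c=\sum_ik_ip_i$, Lemma \ref{lem:est}(2) and \eqref{eq:window} give
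\[
\Psi(t)\lesssim T^c\,(\omega_{W_0}S_{W_0})^{1-t/T}(\omega_{W_1}S_{W_1})^{t/T}
\lesssim T^cQ_p(x).
\]
So the integral is always finite, and since $T^{c+1}\lesssim e^{\epsilon T}$ we
may take $h=e^T$.

Suppose that $A$ is infinite. Choose $R$ as in Lemma \ref{lem:asymp} for all the
$f_i$ at once. For $r\in R^l$, let $Z_r$ be the set of $x$ such that
$e^{-r_it}f_i[x,t]\to0$ for some $i$. It is a zero locus by Lemma
\ref{lem:asymp}(2). We claim that the integral is finite if and only if
\begin{equation}\label{eq:crit}
\text{for every $r\in R^l$,}\quad x\in Z_r\ \text{ or }\ p\cdot r+\kappa<0.
\end{equation}
If some $f_i[x,\cdot]\equiv0$, the claim and the upper bound are trivial.
Otherwise let $\rho\in R^l$ consist of the exponents given by Lemma
\ref{lem:asymp}(1). The function $\Psi$ is continuous, is integrable on $(0,1)$
by \eqref{eq:window}, and is asymptotic to $Ct^se^{(p\cdot\rho+\kappa)t}$ for
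some real $C>0$ and $s\ge0$. So the integral is finite exactly when
$p\cdot\rho+\kappa<0$. This is equivalent to \eqref{eq:crit}, because
$x\notin Z_r$ means that $r_i\le\rho_i$ for all $i$.

For the upper bound, choose $\eta>0$, independent of $x$, such that
$\sum_ip_i(r_i+\eta)+\kappa\le-\eta$ for all $r\in R^l$ with
$p\cdot r+\kappa<0$. The functions $e^{-(\rho_i+\eta)t}f_i[x,t]$ tend to $0$,
and by Remark \ref{rmk:chain}(1) they have chains of only finitely many types as
$x$ varies. With $W=(0,1)$, Corollary \ref{cor:inf} therefore gives
\[
|f_i[x,t]|\lesssim e^{(\rho_i+\eta)t}\sup_W|f_i[x,\cdot]|.
\]
When the integral is finite, it follows that
$\Psi(t)\lesssim e^{-\eta t}\omega_WS_W\lesssim e^{-\eta t}Q_p(x)$. So we may
take $h=1$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proofs}

We return to an arbitrary number $n$ of variables $y$.

\begin{lemma}\label{lem:ae}
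If $Z\subset\RR^{m+n}$ is a zero locus, then so is
\[
Z^*=\{x:(x,y)\in Z\text{ for almost all }y\}.
\]
If $Z$ is subanalytic, so is $Z^*$.
\end{lemma}

\begin{proof}
By Fubini's theorem it is enough to treat $n=1$. Write $Z=\{f=0\}$, with $f$
subanalytic if $Z$ is, and apply Proposition \ref{prop:chain} to $\{f\}$. Then
$Z^*$ is the common zero set of the functions $\nu$ that Proposition
\ref{prop:sample}(1) assigns to the bands.
\end{proof}

The next two proofs are by induction on $n$, the case $n=0$ being trivial. We
write $y=(y',y_n)$ and use bands in the variable $y_n$, with $(x,y')$ as the
parameter. If the given functions are subanalytic, then so are all the functions
and zero loci constructed, which accounts for the last sentence of each theorem.

\begin{proof}[Proof of Theorem \ref{thm:int}]
We prove the theorem for all $l$ simultaneously. By Proposition
\ref{prop:chain}, it suffices to show for one adapted band $A$ that the
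condition $\int_{A_x}\Phi_p\,dy<\infty$ defines an admissible set. Take $Q_p$
and $h$ from Proposition \ref{prop:sample}(3). We claim that this condition
holds if and only if both of the following do:
\begin{enumerate}
\item[(a)] $\int_{A_{(x,y')}}\Phi_p\,dy_n<\infty$ for almost all $y'$;
\item[(b)] $\int_{\RR^{n-1}}Q_p(x,y')\,dy'<\infty$.
\end{enumerate}

Necessity follows from Tonelli's theorem and the lower bound in Proposition
\ref{prop:sample}(3). Conversely, suppose that $(x,p)$ satisfies (a) and (b).
Write $f_{ij}(x,y')=f_i(x,y',\xi_j(x,y'))$, so that the $j$th term of
$h^\epsilon Q_p$ is
\begin{equation}\label{eq:term}
|f_{1j}|^{p_1}\cdots|f_{lj}|^{p_l}\cdot(\omega_j/h)\cdot h^{1+\epsilon}.
\end{equation}
This is a product of positive powers of the absolute values of $l+2$
constructible functions of $(x,y')$. By the induction hypothesis, the exponents
that make such a product integrable in $y'$ form an open set. By (b) this set
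contains $(p,1,1)$. So $h^\epsilon Q_p$ is integrable in $y'$ for small
$\epsilon>0$. Now (a), the upper bound in Proposition \ref{prop:sample}(3) and
Tonelli's theorem prove the claim.

The finiteness of the integral in (a) is a finite conjunction of conditions
``$(x,y')\in Z$ or $\Lambda(p)>0$''. Thus (a) is the conjunction of the
conditions ``$x\in Z^*$ or $\Lambda(p)>0$'', and it defines an admissible set by
Lemma \ref{lem:ae}. Condition (b) also defines an admissible set: apply the
induction hypothesis to each product \eqref{eq:term}, and set the last two
exponents equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
It suffices to consider essential boundedness on $\{y\in A_x:\mu(x,y)\ne0\}$ for
one band $A$ adapted to $\{f,\mu\}$. Let $\nu$ be given by Proposition
\ref{prop:sample}(1) for $\mu$, and let the zero locus $Z$ and the function $g$
be given by Proposition \ref{prop:sample}(2) for $f$. On $A$, the function $f$
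is continuous in $y_n$. So by Fubini's theorem, $|f(x,\cdot)|\le C$ almost
everywhere on the set in question if and only if $\sup_{A_{(x,y')}}|f|\le C$ for
almost all $y'$ with $\nu(x,y')\ne0$. Such a $C$ exists if and only if
$x\in(Z\cup\{\nu=0\})^*$ and $g(x,\cdot)$ is essentially bounded on
$\{y':\nu(x,y')\ne0\}$. These two conditions define zero loci, by Lemma
\ref{lem:ae} and by the induction hypothesis respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LC}]
Extend $f$ and $\mu$ by zero, and write $\LC(x)=\LC(f,|\mu|^q,x)$. Theorems
\ref{thm:int} and \ref{thm:bdd} give zero loci $Z_1,\ldots,Z_k,Z_\infty$ and
affine functions $\Lambda_1,\ldots,\Lambda_k$ with rational coefficients such
that $\infty\in\LC(x)$ if and only if $x\in Z_\infty$, and
\[
\LC(x)\setminus\{\infty\}
=\{p\in(0,\infty):\Lambda_j(p,q)>0\text{ for all $j\le k$ with }x\notin Z_j\}.
\]
So only finitely many sets $\LC(x)$ occur. The displayed set is an open
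interval, possibly empty, and each of its endpoints is $0$, $\infty$, or the
root of a nonconstant function $\Lambda_j(\cdot,q)$. Such a root lies in
$\QQ+\QQ q$. If $\LC(x)$ contains $\infty$ and a finite $p$, then it contains
every $p'>p$, because $L^p\cap L^\infty\subset L^{p'}$. Hence $\LC(x)$ is an
open subinterval of $(0,\infty]$ with endpoints as stated.

Finally, $I\subset\LC(x)$ if and only if $x$ lies in each $Z_j$ for which
$\Lambda_j(\cdot,q)$ takes a nonpositive value on $I\setminus\{\infty\}$, and
also in $Z_\infty$ when $\infty\in I$. This intersection is a zero locus, and we
let $g_I$ be the restriction to $E$ of a function defining it. If $f$ and $\mu$
are subanalytic, then so is the intersection, and we use the characteristic
function of its complement.
\end{proof}

\begin{remark}
Beyond o-minimality, the only properties of $\RR_{\mathrm{an}}$ used above are
Theorem \ref{thm:prep} and the definability of the logarithm on compact
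subintervals of $(0,\infty)$. By van den Dries and Speissegger \cite{vdDS},
Theorem \ref{thm:prep} holds in every polynomially bounded o-minimal expansion
of the real field, with the field of exponents in place of $\QQ$. With the same
replacement, the three theorems of Section \ref{s:main} and their proofs are
therefore valid in every such structure that defines the logarithm on $[1,2]$.
\end{remark}

\end{document}
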